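# The largest coupling to a doorway state – Exact distribution for superscars and for chaotic backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest overlap between a doorway state and the exact eigenstates measures how strongly the doorway couples to its background. Its distribution was introduced for superscars in the barrier billiard, where it was obtained by simulation. Analytical work has been limited to a weak-coupling approximation. We derive the distribution exactly at every coupling strength. For GOE and GUE backgrounds it is one contour integral of an explicit Fredholm Pfaffian or determinant. For the semi-Poisson model of the superscars it is a finite sum of integrals of Fredholm determinants. At strong coupling and equal spreading width, the largest strength in that model exceeds the GOE value by the factor $\Gamma(1/4)^4/32\pi\approx1.72$.

---

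A simple excitation embedded among complicated states shares its strength with the nearby eigenstates. Giant resonances and isobaric analog states are the classic cases [1]. The average profile is a Breit–Wigner (BW) curve, but a single spectrum says little about its width when only a few eigenstates take part. Åberg, Guhr, Miski-Oglu and Richter [2] met this situation for the superscars of a microwave barrier billiard. They proposed to use the distribution of the largest coupling coefficient $c_{\max}$ instead. They generated it numerically from a random matrix model and fitted couplings between 0.3 and 0.55 mean level spacings.

Kohler, Guhr and Åberg [3] replaced $c_{\max}$ by the overlap evaluated at the unperturbed doorway energy. They found the distribution $p_0$ of this substitute for regular backgrounds and for the Gaussian orthogonal and unitary ensembles (GOE, GUE). The replacement is justified for couplings an order of magnitude below the level spacing, well under the fitted values. Related exact results concern fidelity statistics [4] and rank-one perturbations [5]. When many states are resonant, one commonly multiplies the BW profile by independent Porter–Thomas (PT) variables [6]. In that regime a Gumbel law was recently proved for the largest eigenvector component of the unitary Rosenzweig–Porter model [7]. None of these works gives the law of $c_{\max}$ at finite coupling.

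We proceed in three steps. First, we give an exact formula for the model of Ref. [2]. Second, we solve the GOE and GUE cases in a much more explicit form. Third, we derive the strong-coupling laws for all three backgrounds.

A doorway $|s\rangle$ of energy $e_s$ is coupled to background levels $e_b$ of unit mean spacing. The matrix elements $v_b$ are independent Gaussians, real ($\beta=1$) or complex ($\beta=2$). We write $|v_b|^2=v^2g_b$, where the $g_b$ are PT variables, that is, gamma variables of shape $\beta/2$ and mean one. The spreading width is $2\pi v^2$. In Ref. [2], $\beta=1$, and $e_s=0$ and the $e_b$ together form a semi-Poisson sequence, whose spacings are independent with density $4te^{-2t}$. We call this the superscar model. In the chaotic case the $e_b$ are the bulk levels of the GOE or GUE, independent of $e_s$.

We take infinitely many levels and define

$$F(z)=z-e_s+v^2G(z),\qquad G(z)=\lim_{L\to\infty}\sum_{|e_b|<L}\frac{g_b}{e_b-z}. \tag{1}$$

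For these backgrounds $\sum_{0<e_b<t}g_b-t$ has mean square $O(t)$, and likewise on the negative axis. By partial summation, the levels beyond $L$ contribute $O(L^{-1/2})$ in root mean square, so the limit exists (see also [8]). The eigenvalues $E_n$ are the zeros of $F$, and their strengths are

$$w_n=|\langle s|n\rangle|^2=\frac1{F'(E_n)},\qquad c_{\max}^2=\max_n w_n. \tag{2}$$

Since $F(iy)/iy\to1$, the strengths sum to one. If approximating functions converge to $F$ away from its poles, each pair $(E_n,w_n)$ converges by Hurwitz's theorem. No strength is left over in the limit, so $c_{\max}$ converges too.

We begin with the superscar model. Fewer than $1/x$ strengths can exceed $x$, so inclusion–exclusion terminates. Let $\mathcal P_E(y;T)$ be the joint density of $y_i=v^2G(E_i)$ and $T_i=v^2G'(E_i)$ at distinct points $E_1,\dots,E_k$. We claim that

$$P(c_{\max}^2\le x)=\sum_{0\le k<1/x}\frac{(-1)^k}{k!}\int d^kE\int_{0<T_i<1/x-1}d^kT\;\mathcal P_E(-E;T)\prod_{i=1}^k(1+T_i), \tag{3}$$

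$$\mathcal P_E(y;T)=\int\frac{d^k\lambda\,d^k\mu}{(2\pi)^{2k}}\,e^{i(\lambda\cdot y+\mu\cdot T)}\det[1-(1-\phi)\mathcal C]. \tag{4}$$

The Fredholm determinant is taken on $[-L,L]$ with $L\to\infty$, and

$$\phi=(1+2iv^2h)^{-1/2},\qquad h(e)=\sum_i\Big[\frac{\lambda_i}{e-E_i}+\frac{\mu_i}{(e-E_i)^2}\Big],\qquad \mathcal C(e,e')=e^{-2|e-e'|}-e^{-2|e|-2|e'|}.$$

For $x\ge1/2$, only $k=0$ and $k=1$ contribute.

To see this, note that the semi-Poisson correlation functions are products of factors $1-e^{-4t}$ over consecutive distances $t$. They therefore equal $\det[e^{-2|e_i-e_j|}]$ [9]. Conditioning on a level at zero and removing it gives the kernel $\mathcal C$. Averaging over the $g_b$ turns the characteristic function of $(y,T)$ into $\langle\prod_b\phi(e_b)\rangle$, which is the determinant in Eq. (4).

The modulus of this determinant is at most $\exp[-\int(1-|\phi(e)|)\,\mathcal C(e,e)\,de]$. The function $h$ is a polynomial with coefficients of size $\Lambda=|(\lambda,\mu)|$ divided by a fixed polynomial of degree $2k$. For large $\Lambda$ we thus have $|h|\ge1$ on a set of length at least $c\Lambda^{1/2k}$, locally uniformly in $E$. Hence Eq. (4) converges absolutely and $\mathcal P$ is continuous.

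Now sum a continuous, compactly supported function of $(E,T)$ over the solutions of $F(E_i)=\eta_i$. For almost every $\eta$, a change of variables gives the Kac–Rice density $\mathcal P_E(\eta-E;T)\prod_i(1+T_i)$. The averaged sum is also continuous in $\eta$, because the roots move continuously and only one lies between neighboring levels. The density is therefore valid at $\eta=0$, and Eq. (3) follows.

For a stationary background independent of $e_s$, the first term simplifies. Shifting $e_s$ moves each root by $dE_n=w_n\,de_s$. For an interval $J$ and $\chi\ge0$, this gives

$$\int de_s\sum_{E_n\in J}w_n\chi(w_n)=\int_J dE\,\chi(1/F'(E)).$$

On averaging, stationarity yields

$$\Big\langle\sum_n w_n\chi(w_n)\Big\rangle=\Big\langle\chi\Big(\frac1{1+v^2G'(0)}\Big)\Big\rangle. \tag{5}$$

The density $p_0(c)$ of Ref. [3] is that of $[1+v^2G'(0)]^{-1/2}$. At most one strength exceeds $1/2$, so the density of $c_{\max}$ is exactly

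$$p_{\max}(c)=p_0(c)/c^2\qquad\text{for } c^2>1/2. \tag{6}$$

The approximation $p_{\max}\approx p_0$ is thus too small there by a factor of up to two.

We next treat chaotic backgrounds, for which the whole distribution can be found in closed form. Put

$$\kappa=\frac{\beta}{2v^2},\qquad \omega(\kappa)=\kappa^{(\beta-3)/2}e^{-\pi^2\beta^2/4\kappa},\qquad Z(s)=\int_0^\infty\omega(\kappa)e^{-s\kappa}d\kappa.$$

With $\gamma=\sqrt s$, $r(E)=\sqrt{E^2+s}$ and the functions in Table I, define

$$S(E,E')=\frac{r(E')}{r(E)}\Big[\frac{\sin\pi(E-E')}{\pi(E-E')}+\frac1\pi\int_0^\infty a(t)\cos\big(E't+\pi(E'-E)\big)dt\Big], \tag{7}$$

$$\mathbf K(E,E')=\begin{pmatrix}-\partial_{E'}S(E,E')&S(E,E')\\-S(E',E)&\frac12\operatorname{sgn}(E-E')-\int_{E'}^ES(y,E')\,dy\end{pmatrix}, \tag{8}$$

$$D(u,s)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int d^kE\;\rho_k(E_1,\dots,E_k)\prod_{i=1}^kq(E_i). \tag{9}$$

Table I. Ingredients of the exact solution. $K_0$ is the modified Bessel function.

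| | $Z(s)$ | $a(t)$ | $q(E)$ | $\rho_k$ |
|---|---|---|---|---|
| GOE | $2K_0(\pi\gamma)$ | $K_0(\gamma(\pi+t))/K_0(\pi\gamma)$ | $\operatorname{erfc}(\sqrt u\,r(E))$ | $\operatorname{Pf}[\mathbf K(E_i,E_j)]$ |
| GUE | $\sqrt\pi\,e^{-2\pi\gamma}/\gamma$ | $e^{-\gamma t}$ | $e^{-ur(E)^2}$ | $\det[S(E_i,E_j)]$ |

Our central result is that, for all $v>0$, $x>0$ and any $s_0\ge1$,

$$\boxed{\,P(c_{\max}^2\le x)=\frac1{\omega(\kappa)}\int_{s_0-i\infty}^{s_0+i\infty}\frac{ds}{2\pi i}\,e^{\kappa s}Z(s)\,D(\kappa x,s).\,} \tag{10}$$

The integral converges absolutely, and only the terms $k<1/x$ of Eq. (9) contribute.

Behind Eq. (10) lies an exact version of the BW–PT picture. Fix $s=\gamma^2>0$ and draw $\kappa$ from the density $\omega(\kappa)e^{-s\kappa}/Z(s)$. Draw $e_s$ from a centered Gaussian of variance $v^2/\beta$; by stationarity, this does not affect the law of the strengths. Then the $E_n$ have the correlation functions $\rho_k$, and

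$$w_n=\frac{v^2\,\tilde g_n}{E_n^2+\gamma^2}. \tag{11}$$

The $\tilde g_n$ are PT variables, independent of each other and of all eigenvalues. The random $v$ absorbs the normalization.

To derive this, we approximate the model by a circular ensemble of even dimension $N$. The eigenphases $\theta_j=2\pi E_j/N\in(-\pi,\pi)$ and the strengths of a basis vector have density proportional to $|\Delta|^\beta\prod_jw_j^{\beta/2-1}$ on $\sum_j w_j=1$. Here $\Delta$ is the Vandermonde determinant of the $e^{i\theta_j}$. The Schur function $f$ and its first iterate $f_1$ are defined by

$$\sum_jw_j\frac{e^{i\theta_j}+\zeta}{e^{i\theta_j}-\zeta}=\frac{1+\zeta f}{1-\zeta f},\qquad f=\frac{\alpha+\zeta f_1}{1+\bar\alpha\zeta f_1},\qquad \alpha=\sum_jw_je^{-i\theta_j}. \tag{12}$$

We use the theorem of Killip and Nenciu [10] in the following form. The coefficient $\alpha$ has density proportional to $(1-|\alpha|^2)^{\nu-1}$ on the unit disk, with $\nu=\beta(N-1)/2$. It is independent of $f_1$. Both $f_1$ and $-f_1$ are distributed as the Schur function of the ensemble of dimension $N-1$.

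Set $\zeta=e^{2\pi iz/N}$ and $F_N(z)=(iN/2\pi)(1-\zeta f)$. By Eq. (12), $F_N$ vanishes at $E_j$ with derivative $1/w_j$. Likewise,

$$G_N(z)\equiv i\pi\frac{1-\zeta f_1}{1+\zeta f_1}=\pi\sum_{b=1}^{N-1}w'_b\cot\frac{\pi(e_b-z)}N,$$

where $(e_b,w_b')$ are the levels and strengths belonging to $-f_1$. These levels converge to the bulk GOE or GUE process, and $w_b'=g_b/\sum g$. The tail estimate below Eq. (1) holds uniformly in $N$, since the number variance is at most logarithmic [11]. Hence $G_N\to G$ in distribution. Writing $\alpha=1-(A+iB)/N$ and eliminating $f_1$, we find

$$N(1-f)=\frac{2i(B-AG_N/\pi)}{1+\bar\alpha-i(1-\bar\alpha)G_N/\pi},\qquad F_N(z)\to z-\frac B{2\pi}+\frac A{2\pi^2}G(z) \tag{13}$$

whenever $A$ and $B$ converge. The limit has the form (1).

We fix $A$ and $B$ by reweighting the ensemble with $\exp[-\kappa\sum_jw_jX(E_j)]$, where $X(E)=(N/\pi)^2\sin^2(\pi E/N)$. The exponent equals $-\kappa NA/2\pi^2$, so the law of $f_1$ is unchanged. The weight of $(A,B)$ becomes

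$$A^{\nu-1}e^{-\kappa NA/2\pi^2}\Big[1-\frac{A^2+B^2}{2NA}\Big]^{\nu-1}. \tag{14}$$

The first two factors have mass proportional to $\kappa^{-\nu}$ and concentrate at $A=\beta\pi^2/\kappa=2\pi^2v^2$. The last factor tends to $\exp[-\beta(A^2+B^2)/4A]$. Thus $e_s=B/2\pi$ becomes Gaussian with variance $v^2/\beta$, and Eq. (13) is the doorway model with coupling $v$. The total mass of the weight (14) is asymptotically proportional to $\kappa^{-\nu-1/2}e^{-\pi^2\beta^2/4\kappa}$.

Now make $\kappa$ random, with density proportional to $\kappa^{\beta N/2-1}e^{-s\kappa}$ times this mass. The density converges to $\omega(\kappa)e^{-s\kappa}/Z(s)$. An integrable majorant comes from bounding the last factor in (14) by $\exp[-\beta(A^2+B^2)/8A]$ for $N\ge6$. In the variables $u_j=\kappa w_j$ the normalization constraint disappears, and the joint density is proportional to

$$|\Delta|^\beta\prod_ju_j^{\beta/2-1}e^{-u_j[X(E_j)+s]}. \tag{15}$$

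Given the $E_j$, the $u_j$ are independent gamma variables. Since $X(E)\to E^2$, this is Eq. (11). Integrating them out leaves the eigenphase density $|\Delta|^\beta\prod_jW(\theta_j)^\beta$, with

$$W(\theta)=(\cosh\xi-\cos\theta)^{-1/2},\qquad \cosh\xi=1+2\pi^2s/N^2.$$

We need the correlation functions of this ensemble. Let $m=(N-1)/2$, let $\mathcal T$ be the span of the $e^{ik\theta}$ with half-integer $|k|\le m$, and let $V=W\mathcal T$. The standard formulas [12] give $\rho_k$ as in Table I and Eq. (8), in terms of a kernel $S_N$ fixed by three properties:

1. $S_N(\cdot,\theta')$ lies in $V$.
2. $S_N$ acts as the identity on $V$.
3. For $\beta=2$, $S_N(\theta,\cdot)$ lies in $V$. For $\beta=1$, it is the antiperiodic primitive of an element of $V$.

For any decaying real coefficients $a_k$, the first two properties hold for

$$S_N(\theta,\theta')=\frac{W(\theta)}{2\pi W(\theta')}\,Y(\theta'),\qquad Y(\theta')=\sum_{|k|\le m}e^{ik(\theta-\theta')}+2\sum_{k>m}a_k\cos(k\theta'-m\theta). \tag{16}$$

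The third requires $(\cosh\xi-\cos\theta')Y\in\mathcal T$ for $\beta=2$, and $(\cosh\xi-\cos\theta')Y'+\frac12Y\sin\theta'\in\mathcal T$ for $\beta=1$. With $a_m=1$, the Fourier coefficients with $k>m$ give

$$\begin{aligned}2a_k\cosh\xi&=a_{k+1}+a_{k-1}&&(\beta=2),\\ 2k\,a_k\cosh\xi&=(k+\tfrac12)a_{k+1}+(k-\tfrac12)a_{k-1}&&(\beta=1).\end{aligned} \tag{17}$$

The first recursion is solved by $a_k=e^{-\xi(k-m)}$, the classical Bernstein–Szegő case. The second is Legendre's, and is solved by $a_k=Q_{k-1/2}(\cosh\xi)/Q_{m-1/2}(\cosh\xi)$. (See [13] for related finite-rank and Pfaffian formulas.)

Heine's integral,

$$Q_l(\cosh\xi)=\int_0^\infty(\cosh\xi+\sinh\xi\cosh y)^{-l-1}dy,$$

shows that $a_k\le e^{-\xi(k-m)}$ here too, and that $Q_l(\cosh\xi)\to K_0(l\xi)$ at fixed $l\xi$. Put $k=N(\pi+t)/2\pi$ and use $N\xi\to2\pi\gamma$. Then $(2\pi/N)S_N$ converges to Eq. (7), locally uniformly with its derivatives.

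An eigenvalue at $E$ has $u_j>u$ with a probability that tends to $q(E)$. Uniformly in $N$, this probability has Gaussian decay in $E$, while the kernel entries grow at most polynomially. Hadamard's inequality therefore allows the limit to be taken termwise in the series for $P(\max_j u_j\le u)$. We obtain

$$\int_0^\infty d\kappa\,\omega(\kappa)e^{-s\kappa}\,P_\kappa(c_{\max}^2\le u/\kappa)=Z(s)D(u,s). \tag{18}$$

To invert this Laplace transform, let $\operatorname{Re}s=s_0=\gamma_0^2\ge1$. Then $|r(E)|^2$ is comparable to $E^2+|s|$. The asymptotics of $K_0$ give $|a(t)|\le Ce^{-\gamma_0t}$, where $C$ denotes absolute constants. Hence the bracket in Eq. (7), its derivative in $E'$ and its integral from $E'$ to $E$ are bounded. The supremum and total variation of $1/r$ are at most $C/|\gamma|$.

After one integration by parts in the lower right entry of Eq. (8), every entry is bounded by $C(1+|E|/\gamma_0)(1+|E'|/\gamma_0)$. Hadamard's inequality and the integral representation of erfc then give

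$$|\rho_k|\le(Ck)^{k/2}\prod_i\Big(1+\frac{|E_i|}{\gamma_0}\Big)^2,\qquad |q(E)|\le\frac{(us_0)^{\beta/2-1}}{\Gamma(\beta/2)}e^{-us_0-uE^2}. \tag{19}$$

So $D$ is analytic in $s$ and bounded on the contour, where $Z$ decays like $e^{-\pi\beta\operatorname{Re}\gamma}$. Inversion gives Eq. (10) for almost every $\kappa$. It holds for every $\kappa$ because $c_{\max}$ is continuous in $v$ and the right side is continuous in $(\kappa,x)$. The $k$th term carries a factor $e^{\kappa s_0(1-kx)}$, so sending $s_0\to\infty$ shows that it vanishes for $kx\ge1$. This completes the derivation.

Two checks are available. Normalization requires $(\beta/2)\int\rho_1r^{-2}dE=\langle\kappa\rangle=-Z'/Z$. Both sides equal $\pi K_1(\pi\gamma)/2\gamma K_0(\pi\gamma)$ for the GOE and $\pi/\gamma+1/2\gamma^2$ for the GUE. Moreover, for the GUE the term $k=1$ reduces to Gaussian integrals in $E$ and $\gamma$. It gives the density of $x=c_{\max}^2$ for $x>1/2$ as

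$$\frac{\sqrt\pi\,v}{2[x(1-x)]^{3/2}}\Big(1+\frac{2\pi^2v^2x}{1-x}\Big)\exp\Big(-\frac{\pi^2v^2x}{1-x}\Big).$$

This agrees with Eq. (6) and the independent calculation of $p_0$ in Ref. [3].

Our last topic is the limit $v\to\infty$. For chaotic backgrounds,

$$P\Big(\frac{\beta\pi^2v^2}2c_{\max}^2\le\ln\frac{\pi^{3/2}v^2}{\Gamma(\beta/2)}-\frac{3-\beta}2\ln\ln v^2+t\Big)\to\exp(-e^{-t}). \tag{20}$$

For $\beta=2$ the centering matches that of Ref. [7], where normalization is also handled by a contour integral.

To prove Eq. (20), choose $\gamma_0=\pi v^2$ and write $s=s_0(1+i\tau)$. Equation (10) averages $D$ against a complex measure of total mass one. Its density in $\tau$ is bounded by

$$C\sqrt{\gamma_0}\exp[-\pi\beta\gamma_0(\operatorname{Re}\sqrt{1+i\tau}-1)].$$

The measure therefore has bounded total variation and concentrates on $|\tau|\le\gamma_0^{-1/3}$. The threshold in Eq. (20) equals $us_0$, and it makes $\sqrt{\pi/u}\,(us_0)^{\beta/2-1}e^{-us_0}/\Gamma(\beta/2)$ tend to $e^{-t}$. By Eq. (19), the series (9) is dominated uniformly in $v$ and $\tau$.

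Put $E=\eta/\sqrt u$. For $|\tau|\le\gamma_0^{-1/3}$, we have $q\,dE\to e^{-t-\eta^2}d\eta/\sqrt\pi$. At distinct $\eta_i$, $S(E_i,E_j)\to\delta_{ij}$ and the derivative entries tend to zero. In the Pfaffian, each bounded lower right entry is accompanied by a derivative entry. Hence $\rho_k\to1$ and $D\to\exp(-e^{-t})$.

In particular, $v^2c_{\max}^2/\ln v^2\to2/\pi^2\approx0.203$ for the GOE. The superscar model obeys a different law:

$$\frac{v^2c_{\max}^2}{\ln v^2}\to\frac1{\sigma^2}=\frac{\Gamma(1/4)^4}{16\pi^3}\approx0.348\quad\text{in probability},\qquad \sigma=2\sqrt{2\pi}\,\frac{\Gamma(3/4)}{\Gamma(1/4)}. \tag{21}$$

It suffices to prove this for a stationary semi-Poisson background with $e_s=0$. The superscar model has the $v$-independent density $4t_+t_-/(t_++t_-)$ relative to that one, where $t_\pm$ are the distances from zero to the two adjacent levels. We construct the stationary sequence by deleting every second point of a Poisson process of density two.

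Seen from a deleted point, the levels on one side lie at distances $\tau_1<\tau_2<\dots$. Let $T=\sum_i g_i/\tau_i^2$, so that $\langle e^{-sT}\rangle=\langle\prod_i\varphi(\tau_i)\rangle$ with $\varphi(e)=(1+2s/e^2)^{-1/2}$. Summing separately over even and odd numbers of Poisson points in $(0,R)$ gives

$$\Big\langle\prod_{\tau_i<R}\varphi(\tau_i)\Big\rangle=e^{-2R}\big[\psi(R)+\tfrac12\psi'(R)\big],\qquad \psi''=4\varphi\psi,\quad\psi(0)=1,\quad\psi'(0)=0.$$

The function $p=\psi'/\psi$ obeys $p'=4\varphi-p^2$. Since $\varphi$ increases to one, $p$ increases to two and $p\le2\sqrt\varphi$. Also $p(1)\ge cs^{-1/2}$ for large $s$. Therefore

$$0\le\int_0^\infty(2\sqrt\varphi-p)\,de\le2+\int_1^\infty\frac{p'}{2p}\,de=O(\ln s),$$

and

$$\ln\langle e^{-sT}\rangle=-2\int_0^\infty(1-\sqrt\varphi)\,de+O(\ln s)=-\sigma\sqrt s+O(\ln s). \tag{22}$$

For the upper bound, note that $G'(0)$ is the sum of independent variables $T$ and $\tilde T$. The latter comes from the side whose first Poisson point is deleted. After its first level, the sequence defining $T$ restarts as that of $\tilde T$, shifted outwards. Thus

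$$\langle e^{-sT}\rangle\ge\langle\varphi(\tau_1)\rangle\langle e^{-s\tilde T}\rangle\ge cs^{-1/2}\langle e^{-s\tilde T}\rangle.$$

Equation (5) and Markov's inequality with $\sqrt s=\sigma\ell$ now give

$$P(c_{\max}^2>\ell/v^2)\le\frac{v^2}\ell P\big(G'(0)<1/\ell\big)\le v^2e^{-\sigma^2\ell+O(\ln\ell)}.$$

This tends to zero for $\ell=(1+\delta)\sigma^{-2}\ln v^2$ with $\delta>0$.

For the lower bound, take $\ell=(1-\delta)\sigma^{-2}\ln v^2$ and $M=\lceil\ell^{15}\rceil$. By de Bruijn's Tauberian theorem [14], Eq. (22) implies $\ln P(T\le\epsilon)\sim-\sigma^2/4\epsilon$ as $\epsilon\to0$. On one side of a deleted point we require

$$\tau_1\ge1,\qquad\tau_M\le2M,\qquad\sum_{i\le M}g_i/\tau_i^2\le\frac1{2\ell}.$$

Conditioning on the first requirement costs a factor $e^{-2}$ and shifts all distances by one, which lowers the sum. The second fails with probability at most $e^{-cM}$. All three thus hold with probability at least $\exp[-(1+o(1))\sigma^2\ell/2]$.

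These requirements imply $\sum_{i\le M}g_i/\tau_i\le M$. By the pigeonhole principle, confining this sum to a suitable fixed interval of length $\ell^{-4}$ costs only a power of $\ell$. Call a deleted point good if both sides satisfy all these conditions with the same interval. The two sides are independent, so this has probability at least $v^{-2+2\delta+o(1)}$.

Consider every $2M$th of the first $v^2\ell^{-4}$ deleted points to the right of zero. These $v^{2-o(1)}$ points are good independently of each other, so one of them is good with probability tending to one. With probability tending to one, all these points $y$ also satisfy the following:

- $y\le2v^2\ell^{-4}$, by the law of large numbers.
- $G'(y)\ge\ell^{-2}$, which fails with probability at most $e^{-c\ell^2}$ per point.
- On both sides, $\tau_i$ and $g_1+\dots+g_i$ differ from $i$ by at most $i^{2/3}$ for all $i\ge M$. By Bernstein's inequality, this fails with probability at most $e^{-cM^{1/3}}$ per point.

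By partial summation, the levels beyond the $M$th on the two sides then contribute $O(M^{-1/3})$ to $G(y)$ and $O(1/M)$ to $G'(y)$. At a good point the nearer levels on the two sides cancel in $G(y)$ to within $\ell^{-4}$. Hence

$$F(y)/v^2=O(\ell^{-4}),\qquad \ell^{-2}\le G'(y)\le(1+o(1))/\ell.$$

No level lies within unit distance of $y$, so $G'$ changes only by a factor $1+O(1/\ell)$ on $|E-y|\le1/\ell$. Therefore $F$ has a zero in this interval, with strength at least $(1-o(1))\ell/v^2$. This proves Eq. (21).

In conclusion, the distribution of the maximum coupling coefficient is now known exactly for the superscar model and for GOE and GUE backgrounds, at every coupling. The chaotic case becomes simple because a suitable average over the coupling makes the BW–PT picture exact. Equation (21) shows that this picture gives the wrong largest strength for a semi-Poisson background, even when many states are resonant. The semi-Poisson formula (3) is less explicit than Eq. (10), and at strong coupling we have found only its leading order. We have not evaluated the formulas numerically or refitted the data of Ref. [2].

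---

[1] A. Bohr and B. R. Mottelson, *Nuclear Structure*, Vol. 1 (Benjamin, 1969).

[2] S. Åberg, T. Guhr, M. Miski-Oglu and A. Richter, Phys. Rev. Lett. **100**, 204101 (2008); arXiv:0805.2345.

[3] H. Kohler, T. Guhr and S. Åberg, arXiv:1001.1420.

[4] H. Kohler, H.-J. Sommers, S. Åberg and T. Guhr, arXiv:0912.3180.

[5] I. L. Aleiner and K. A. Matveev, Phys. Rev. Lett. **80**, 814 (1998); E. Bogomolny, Phys. Rev. Lett. **118**, 022501 (2017).

[6] E. Bogomolny and M. Sieber, Phys. Rev. E **98**, 032139 (2018).

[7] Y. V. Fyodorov, M. Shcherbina and T. Shcherbina, arXiv:2611.12858.

[8] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[9] O. Macchi, Adv. Appl. Probab. **7**, 83 (1975); A. Soshnikov, Russ. Math. Surv. **55**, 923 (2000).

[10] R. Killip and I. Nenciu, Int. Math. Res. Not. **2004**, 2665.

[11] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

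[12] C. A. Tracy and H. Widom, J. Stat. Phys. **92**, 809 (1998).

[13] H. Widom, J. Stat. Phys. **94**, 347 (1999); S. Matsumoto, arXiv:0805.3573.

[14] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge, 1987), Theorem 4.12.9.
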